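\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,parskip,natbib,hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\perm}{Per}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\thealgorithm}{\Alph{algorithm}}

\title{Boson Sampling in Subexponential Time\\ on Shallow, Lossy and Fourier Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which optical networks can make Boson Sampling with $n$ photons exponentially hard. The algorithm of Clifford and Clifford handles every network in $\bigo{n2^n}+\poly(m,n)$ time, where $m$ is the number of modes. We give an algorithm that runs in $2^{\varepsilon n}+\poly(m,n)$ time, for any fixed $\varepsilon>0$, whenever the matrix of the network is close to the sum of a sparse matrix and a matrix of low rank.

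This covers every network of depth $o(\log n)$, every network with $o(n\log n)$ beam splitters, and every network, of any size, in which each beam splitter loses a constant fraction of the light. No restriction is placed on the connectivity or on the number of modes. It also covers cascades of a bounded number of Fourier transforms on $\bigo{n}$ modes, whose matrices are dense. The samples are exact for shallow and Fourier networks, and have exponentially small total variation error otherwise. An exponential quantum advantage therefore requires a rigid matrix, and requires the average photon to pass through $\Omega(\log n)$ beam splitters. The case of a lossless Haar random network remains open.
\end{abstract}

\section{Introduction}

In Boson Sampling, $n$ photons are sent through a linear optical network and counted at its $m$ outputs. \citet{AA11} showed that no classical algorithm samples the result exactly in polynomial time unless the polynomial hierarchy collapses. \citet{CC18} showed that one sample costs no more than about two $n\times n$ permanents. Their bound of $\bigo{n2^n}$ became the standard against which experiments are measured.

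The complexity-theoretic evidence excludes polynomial time, but the claimed size of the quantum advantage rests on a stronger belief, that the cost is exponential in $n$. That belief now needs examining. \citet{Cur26} has lowered the base of the exponential for the permanent slightly below $2$, and \citet{OAI26} and \citet{Ant26} have announced subexponential algorithms for $3$-SAT. It is natural to ask what an optical network must look like if exponential hardness is to survive.

We show that it fails for several large classes of networks. In the following statement a beam splitter may act on any two modes, logarithms are to base $2$, and $\poly$ is a polynomial in the size of the description of the network.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a $\gamma>0$ such that, for all sufficiently large $n$ and all $m\geqslant n$, Boson Sampling can be performed classically in expected time
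\[ 2^{\varepsilon n}+\poly \]
in each of the following cases.
\begin{enumerate}
\item[(a)] The network has depth at most $\gamma\log n$.
\item[(b)] The average photon passes through at most $\gamma\log n$ beam splitters. This holds in particular if the network has at most $\frac{\gamma}{2}\,n\log n$ beam splitters, whatever its depth.
\item[(c)] Every beam splitter loses at least a fraction $1/(\gamma\log n)$ of the light on each of its outputs.
\item[(d)] For a fixed constant $C$, we have $m\leqslant Cn$, and the network is a cascade of at most $C$ discrete Fourier or Walsh--Hadamard transforms on all $m$ modes, with arbitrary phase shifts and permutations of the modes between them.
\end{enumerate}
In cases (a) and (d) the samples are exact. In cases (b) and (c) the total variation error is at most $2^{-\gamma n}$. In case (d) the algorithm uses advice that depends only on $m$, $C$ and $\varepsilon$.
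\end{thm}

All four cases follow from a single result, Theorem~\ref{thm:flex}, which applies to any matrix that is not rigid in a robust version of the sense of \citet{Val77}. Cases (b) and (c) pass through a quantity with a direct physical meaning: the entropy of the source of a detected photon, when the photons are treated as distinguishable. This entropy is at most $\log n$, and we show that exponential hardness needs it to be $\Omega(\log n)$.

Case (c) says that no choice of layout gives an exponential advantage with components of fixed quality. The loss per beam splitter has to fall at least as fast as a constant times $1/\log n$. Case (d) shows that a dense matrix is not enough either. The logarithm in case (a) is a natural limit. Our algorithm also computes the output probabilities of these networks exactly, and at depth $2\lceil\log n\rceil+1$ that task already includes computing the modulus of an arbitrary $n\times n$ permanent (see Appendix).

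Two limitations should be stated plainly. We do not obtain a subexponential algorithm for a lossless Haar random network, which is the setting of the conjectures of \citeauthor{AA11}. Also, our results are asymptotic, and the constants are too large to affect present experiments.

The algorithm has three ingredients. First we label the rows and columns of a sparse matrix with random binary words. After a correction of low rank, every entry joins two nearly equal words. Each term of the permanent then admits a partition of the labels into small groups that few of its factors cross, and this gives a fast algorithm for the permanent. Secondly, we carry an additional low-rank matrix and a dense perturbation through this computation. Thirdly, we show that the Clifford--Clifford sampler tolerates the resulting error, because the error is small in the norm of the $n$-photon state.

\subsection*{Related work and computation of the permanent}

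Exact Boson Sampling is hard for polynomial time already at constant depth \citep{Brod15}. Faster classical algorithms are known when the network has small treewidth, as happens for shallow networks on a lattice \citep{OLFJ22}. Our networks may be expanders, for which treewidth gives no subexponential bound. \citet{CC24} lower the base of the exponential for random networks with a linear number of modes. For lossy networks, \citet{GRS19} treat layered architectures with uniform loss. Recent polynomial-time algorithms treat a constant total loss for Haar random networks \citep{GJ26,AM26}. Case (c) assumes neither layers, uniform loss nor randomness.

\citet{MLYBB26} discuss what the new satisfiability algorithms imply for quantum circuits. The tensor contraction bound of \citet{OAI26} has exponent $\bigo{s/\sqrt{\log s}}$ for a network of size $s$. Applied gate by gate, it is subexponential in $n$ only for $s=o(n\sqrt{\log n})$. Theorem~\ref{thm:main} reaches $o(n\log n)$ gates, and cases (a) and (c) allow any polynomial number.

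\paragraph{Permanents:} The formulas of \citet{Ryser63} and \citet{Glynn10} take $2^n\poly(n)$ operations, and the algorithm of \citet{Cur26} takes $(2-\varepsilon_0)^n\poly(n)$ for a small constant $\varepsilon_0$. The treatment of low-rank matrices by polynomials in few variables is due to \citet{Bar96}.

Our first ingredient is adapted from \citet{OAI26}, whose interpolation theorem is stated and applied by \citet[Theorem 2.2]{CMZ26}. The use of random words, of a window of width about the square root of their length, and of a few shared linear forms to separate a sparse sum comes from there. A subexponential algorithm for permanents with $n^{o(1)}$ entries in each row and column can be derived from that theorem. We give a direct proof in which interpolation is replaced by the pigeonhole principle, so nothing below depends on those manuscripts. Lemma~\ref{lem:shift} uses the truncation by Hamming weight familiar from work on the non-rigidity of Kronecker products \citep{AW17,Alm21}. Lemma~\ref{lem:entropy} is a variant of the entropy argument that \citet{Ail13} used to prove a lower bound for the Fourier transform.

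\section{Problem specification}\label{sec:spec}

Let $A=(a_{ij})$ be an $m\times n$ complex matrix with orthonormal columns. For $\br=(r_1,\dots,r_k)\in[m]^k$ and $c\subseteq[n]$, let $A^c_{\br}$ be the matrix formed from the rows $r_1,\dots,r_k$, with repetition, and the columns $c$. The task is to sample from
\begin{equation}\label{eq:p}
p(\br)=\frac1{n!}\bigl|\perm A^{[n]}_{\br}\bigr|^2,\qquad \br\in[m]^n.
\end{equation}
Sorting $\br$ gives the multiset of occupied output modes \citep{CC18}. We count arithmetic operations on complex numbers, and regard the singular value decomposition as a polynomial-time operation.

A \emph{network} starts from the first $n$ columns of the identity matrix and applies a sequence of components to its rows. A \emph{beam splitter} applies a $2\times2$ unitary matrix to two rows. A \emph{phase shift} multiplies a row by a number of modulus $1$. A \emph{loss} of a fraction $\lambda$ multiplies a row by $\sqrt{1-\lambda}$ and appends $\sqrt\lambda$ times the old row as a new row, which is never touched again. The final matrix is $A$. Its columns are orthonormal, and a lossy experiment is simulated by sampling from \eqref{eq:p} and deleting the photons found in the appended rows.

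At any stage, the squared norm of a row is the mean number of photons in that mode, and it is at most $1$. Let $I_b$ be the sum of the squared norms of the two rows entering beam splitter $b$. The number of beam splitters passed by the average photon is defined to be
\[ \bar D=\frac1n\sum_b I_b. \]
The \emph{depth} is the number of layers of disjoint beam splitters.

We call $A$ \emph{$\delta$-flexible} if
\begin{equation}\label{eq:flex}
A=S+L+E,
\end{equation}
where every row of $S$ has at most $n^\delta$ non-zero entries, $\rank L\leqslant\delta n$, and $\|E\|_F^2\leqslant\delta n$. Here $\|\cdot\|_F$ is the Frobenius norm, so $\|A\|_F^2=n$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm.

\begin{thm}\label{thm:flex}
There is a $\delta_0>0$ such that the following holds for every fixed $\delta\in(0,\delta_0]$ and all sufficiently large $n$. Put $\kappa=\delta^{1/3}$. Given a decomposition \eqref{eq:flex}, one can sample from $p$ with total variation error at most $e^{-\kappa n}$ in expected time
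\[ 2^{\bigo{\kappa\log(1/\kappa)}n}+\poly(m,n), \]
where the implied constant is absolute. If $E=0$, the samples are exact, and any given value $p(\br)$ can be computed exactly in the same time.
\end{thm}

\section{Subexponential Boson Sampling Algorithms}

We give two algorithms. Algorithm A computes a truncated permanent. Algorithm B calls it $\bigo{n^2}$ times to produce a sample. Throughout, $\delta$ is fixed, $n$ is large, and
\begin{equation}\label{eq:param}
Q=\lfloor\tfrac14\log n\rfloor,\qquad R=12\sqrt\delta\,Q,\qquad b=\lceil\log(1/\delta)\rceil,\qquad G=\lfloor Q/b\rfloor .
\end{equation}
We choose $\delta_0$ so that $24b\sqrt\delta\leqslant\kappa\leqslant1/40$ whenever $\delta\leqslant\delta_0$. A \emph{word} is an element of $\{0,1\}^Q$, and $|a|$ is its number of ones. Distances between words are Hamming distances. The first $Gb$ coordinates are divided into $G$ \emph{segments} of length $b$.

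\paragraph{Shortening a shift:} For a word $v$, let $\Pi_v$ be the $2^Q\times2^Q$ permutation matrix with a $1$ in position $(c\oplus v,c)$ for each word $c$. It typically joins words at distance about $Q/2$. Up to a correction of low rank, it can be replaced by a matrix that only joins close words.

\begin{lemma}\label{lem:shift}
For every word $v$ and every $h>0$ there is a matrix $N_v$, computable in $2^{\bigo{Q}}$ time, such that $(N_v)_{a,c}=0$ whenever $a$ and $c$ are at distance more than $6h$, and
\[ \rank(\Pi_v-N_v)\leqslant 8e^{-2h^2/Q}\,2^Q. \]
\end{lemma}
\begin{proof}
We have
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}=
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Use this factorisation in the coordinates where $v$ is $1$, use identity matrices in the others, and take Kronecker products. This gives $\Pi_v=XYXZ$, where $Z$ is diagonal, $X_{a,c}\neq0$ only if $a\leqslant c$ in every coordinate, and $Y_{a,c}\neq0$ only if $a\geqslant c$ in every coordinate.

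Let $P$ be the diagonal projection onto the words with $\bigl||a|-Q/2\bigr|\leqslant h$, and put
\[ N_v=PXPYPXPZ. \]
The distance between two comparable words is the difference of their weights. So $PXP$ and $PYP$ only join words at distance at most $2h$, and $N_v$ only joins words at distance at most $6h$. By Hoeffding's inequality, $\rank(I-P)\leqslant2e^{-2h^2/Q}2^Q$. Replacing the four copies of $P$ by $I$, one at a time, turns $N_v$ into $\Pi_v$, and each replacement adds a matrix of rank at most $\rank(I-P)$.
\end{proof}

\paragraph{Labelling a sparse matrix:} We now cut a sparse matrix into pieces, each of which factors through a shift.

\begin{lemma}\label{lem:label}
Let $S$ be a $k\times k$ matrix, $k\leqslant n$, with at most $n^\delta$ non-zero entries in each row. In expected $\poly(n)$ time one can find a word $a_i$ for each row $i$, a word $c_j$ for each column $j$, and a decomposition $S=N+L'$ such that
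\begin{enumerate}
\item[(i)] $N_{ij}=0$ whenever $a_i$ and $c_j$ are at distance more than $R$;
\item[(ii)] $\rank L'\leqslant2\delta n$;
\item[(iii)] for each segment, at most $4\delta n$ of the $2k$ words take any given value on that segment.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Delta=n^\delta$. There are at most $n\Delta$ non-zero entries, so at most $\delta n$ columns contain more than $\Delta/\delta$ of them. Move those columns into $L'$. Each remaining non-zero entry shares a row or a column with at most $2\Delta/\delta$ such entries, itself included.

Choose the $2k$ words independently and uniformly. The number of words with a given value on a given segment is binomial with mean $2k2^{-b}\leqslant2\delta n$. By Hoeffding's inequality and a union bound, (iii) holds with probability $1-o(1)$.

Give the entry $(i,j)$ the \emph{type} $(a_i\oplus c_j,\,c_j)$, and let $T_{v,c}$ count the remaining non-zero entries of type $(v,c)$. Each type is uniform on its $4^Q$ possible values, and entries in different rows and different columns have independent types. Hence $T_{v,c}$ has a mean $\mu\leqslant n\Delta4^{-Q}$ that does not depend on $(v,c)$, and variance at most $2\Delta\mu/\delta$. Bounding a maximum of deviations by the square root of the sum of their squares,
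\[ \EX\max_cT_{v,c}\leqslant\mu+\bigl(2^Q\cdot2\Delta\mu/\delta\bigr)^{1/2}. \]
Put $\beta=\sum_v\max_cT_{v,c}$. Since $8^Q\leqslant n^{3/4}$,
\[
2^Q\,\EX\beta\leqslant n\Delta\Bigl(1+\bigl(2\cdot8^Q/(\delta n)\bigr)^{1/2}\Bigr)\leqslant2n\Delta .
\]
By Markov's inequality, $2^Q\beta\leqslant6n\Delta$ with probability at least $2/3$. We redraw the words until this bound and (iii) both hold.

The remaining entries can be divided into $\beta$ \emph{batches}, so that within a batch all types $(v,c)$ have the same $v$ and distinct values of $c$. Fix a batch. Define a $k\times2^Q$ matrix $\Lambda$ and a $2^Q\times k$ matrix $\Psi$ by setting
\[ \Lambda_{i,a_i}=S_{ij},\qquad \Psi_{c_j,j}=1 \]
for each entry $(i,j)$ of the batch, with all other entries zero. The words $c_j$ are distinct within the batch, and so are the words $a_i=c_j\oplus v$. Therefore $\Lambda\Pi_v\Psi$ consists exactly of the entries of the batch.

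Apply Lemma~\ref{lem:shift} with $h=2\sqrt\delta\,Q$, so that $6h=R$. Put $\Lambda N_v\Psi$ into $N$ and $\Lambda(\Pi_v-N_v)\Psi$ into $L'$. The $(i,j)$ entry of $\Lambda N_v\Psi$ is a multiple of $(N_v)_{a_i,c_j}$, which proves (i). The total rank added to $L'$ by all the batches is at most
\[ 8e^{-8\delta Q}\,2^Q\beta\leqslant48\,e^{-8\delta Q}n^{1+\delta}=\bigo{n^{1-\delta}}, \]
because $e^{-8\delta Q}=\bigo{n^{-2\delta}}$. For large $n$ this is at most $\delta n$, which proves (ii).
\end{proof}

\paragraph{Removing the low-rank part:} Let $L$ be a $k\times k$ matrix written as $L_{ij}=\sum_{\ell=1}^\rho X_{i\ell}Y_{j\ell}$. Introduce variables $x_1,\dots,x_\rho,y_1,\dots,y_\rho$ and put
\[ \xi_i=\sum_\ell X_{i\ell}x_\ell,\qquad \eta_j=\sum_\ell Y_{j\ell}y_\ell. \]
For a matrix $M$ indexed by some of the rows and some of the columns, not necessarily square, define
\[
\perm^*M=\sum_\pi\ \prod_{(i,j)\in\pi}M_{ij}\prod_{i\text{ unmatched}}\xi_i\prod_{j\text{ unmatched}}\eta_j,
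\]
where $\pi$ ranges over the partial matchings between the rows and the columns of $M$. Let $\Phi$ be the linear map on polynomials that sends $x^\nu y^{\nu'}$ to $\prod_\ell\nu_\ell!$ if $\nu=\nu'$, and to $0$ otherwise. Any other variables are treated as scalars.

\begin{lemma}\label{lem:lowrank}
For every $k\times k$ matrix $M$ whose entries do not involve $x$ or $y$, $\perm(M+L)=\Phi(\perm^*M)$.
\end{lemma}
\begin{proof}
The value $\Phi(x_{\ell_1}\cdots x_{\ell_d}\,y_{\ell'_1}\cdots y_{\ell'_d})$ is the number of permutations $\sigma$ of $[d]$ with $\ell_u=\ell'_{\sigma(u)}$ for all $u$. By multilinearity,
\[ \Phi\Bigl(\prod_{i\in I}\xi_i\prod_{j\in J}\eta_j\Bigr)=\perm L_{I,J} \]
whenever $|I|=|J|$. Grouping the partial matchings by their unmatched sets $I$ and $J$ gives
\[ \Phi(\perm^*M)=\sum_{|I|=|J|}\perm L_{I,J}\,\perm M_{I^c,J^c}=\perm(M+L).\qedhere \]
\end{proof}

\paragraph{Truncated permanents:} Put $g=\lceil8\kappa n\rceil$. For square matrices $M$ and $E$ of the same size, define
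\[ \perm_g(M;E)=\sum_{d=0}^g\,[s^d]\,\perm(M+sE), \]
where $[s^d]$ extracts the coefficient of $s^d$. In particular $\perm_g(M;0)=\perm M$.

Algorithm A computes this quantity when $M$ is sparse plus low rank. Each segment partitions the rows and columns into $2^b$ small groups. A new variable $t_u$ marks the entries that cross the partition given by segment $u$. We put $q=\lfloor nR/G\rfloor$.

\begin{algorithm}[ht]
\caption{Truncated permanent $\perm_g(S+L;E)$}
\begin{algorithmic}[1]
\Require $k\times k$ matrices with $k\leqslant n$; at most $n^\delta$ non-zero entries per row of $S$; $\rank L\leqslant2\kappa n$
\State Find words and $S=N+L'$ \Comment{As Lemma~\ref{lem:label}}
\State Form $\xi_i,\eta_j$ from $L+L'$, with $\rho=\lfloor4\kappa n\rfloor$ \Comment{As Lemma~\ref{lem:lowrank}}
\State $\hat N_{ij}\gets N_{ij}\prod_ut_u$, over the segments $u$ on which $a_i$ and $c_j$ differ
\For{$u\gets1$ to $G$}
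\State Write $\hat N=B+W$, where $B$ has the entries for which $a_i$ and $c_j$ agree on segment $u$
\State $F_u\gets\sum_{|I|=|J|\leqslant q+g}\perm(W+sE)_{I,J}\cdot\perm^*B_{I^c,J^c}$
\State Keep the monomials of $F_u$ with $\deg_s\leqslant g$, $\deg_{t_u}\leqslant q$, and $\deg_{t_w}>q$ for all $w<u$
\EndFor
\State \Return $\Phi(F_1+\dots+F_G)$ at $s=t_1=\dots=t_G=1$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:perm}
Algorithm A returns $\perm_g(S+L;E)$ in expected time $2^{\bigo{\kappa\log(1/\kappa)}n}$.
\end{thm}
\begin{proof}
Note that $\rank(L+L')\leqslant2\kappa n+2\delta n\leqslant4\kappa n$, so line 2 is possible. Let $F=\perm^*(\hat N+sE)$. By Lemma~\ref{lem:lowrank}, setting every $t_u$ to $1$ in $\Phi(F)$ gives $\perm(S+L+sE)$. It is therefore enough to show that the loop collects each monomial of $F$ with $\deg_s\leqslant g$ exactly once, with the right coefficient, and collects nothing else.

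By Lemma~\ref{lem:label}(i), each entry of $\hat N$ has total degree at most $R$ in $t_1,\dots,t_G$. Each monomial of $F$ therefore has total degree at most $nR$ in these variables. So its degree in some $t_u$ is at most $q$, and it meets the conditions on the $t$-degrees in line 7 for exactly one $u$.

Fix $u$. Choosing, for each matched pair, whether to use $B$ or $W+sE$ gives
\[ F=\sum_{|I|=|J|}\perm(W+sE)_{I,J}\cdot\perm^*B_{I^c,J^c}. \]
The matrix $B$ involves neither $s$ nor $t_u$. Each non-zero entry of $W$ has degree $1$ in $t_u$. Every monomial in the term indexed by $(I,J)$ thus has $\deg_s+\deg_{t_u}=|I|$. Hence $F$ and $F_u$ agree on all monomials with $\deg_s\leqslant g$ and $\deg_{t_u}\leqslant q$. This proves correctness.

For large $n$ we have $G\geqslant Q/(2b)$, so $q\leqslant24b\sqrt\delta\,n\leqslant\kappa n$ and $q+g\leqslant10\kappa n\leqslant n/4$. The number of pairs $(I,J)$ in line 6 is therefore $2^{\bigo{\kappa\log(1/\kappa)}n}$. For each pair, dynamic programming over sets of used columns computes the first factor with $2^{q+g}\poly(n)$ operations on polynomials. The matrix $B$ is block diagonal, with one block for each value of segment $u$, so the second factor is a product over the blocks. By Lemma~\ref{lem:label}(iii) each block has at most $4\delta n$ columns. The same dynamic program, in which a row may also be left unmatched, handles it with $2^{4\delta n}\poly(n)$ operations on polynomials.

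Every polynomial that occurs has total degree at most $n$ in $x$, total degree at most $n$ in $y$, and degree at most $n$ in each of $s,t_1,\dots,t_G$. The number of such monomials is
\[ \binom{n+\rho}{\rho}^2(n+1)^{G+1}=2^{\bigo{\kappa\log(1/\kappa)}n}, \]
since $G\leqslant\log n$. An addition or multiplication of polynomials costs at most the square of this number, times $\poly(n)$.
\end{proof}

\paragraph{Sampling with truncated permanents:} Algorithm B is the sampler of \citet{CC18}, with truncated permanents in place of the minors in the Laplace expansion. If all the weights in line 7 vanish, it draws an arbitrary index.

\begin{algorithm}[ht]
\caption{Boson sampler for a $\delta$-flexible matrix}
\begin{algorithmic}[1]
\Require $A=S+L+E$ as in \eqref{eq:flex}
\State Move the components of $E$ with singular value greater than $\kappa$ into $L$
\State Draw a uniform permutation $(\alpha_1,\dots,\alpha_n)$ of $[n]$ and set $\br\gets\varnothing$
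\For{$k\gets1$ to $n$}
\State $c\gets\{\alpha_1,\dots,\alpha_k\}$
\State $P_j\gets\perm_g\bigl((S+L)^{c\setminus j}_{\br};\,E^{c\setminus j}_{\br}\bigr)$, $j\in c$ \Comment{Algorithm A; $P_j=1$ if $k=1$}
\State $w_i\gets\bigl|\sum_{j\in c}a_{ij}P_j\bigr|^2$, $i\in[m]$
\State Draw $i$ with probability proportional to $w_i$ and append it to $\br$
\EndFor
\State \Return $\br$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
At most $\|E\|_F^2/\kappa^2\leqslant\kappa n$ singular values of $E$ exceed $\kappa$. After line 1 we therefore have $\|E\|\leqslant\kappa$ and $\rank L\leqslant2\kappa n$. Selecting columns and repeating rows increases neither the rank nor the number of non-zero entries in a row. So Theorem~\ref{thm:perm} applies to each of the $\bigo{n^2}$ calls in line 5, and the running time follows.

For a set $c$ of size $k$, define a vector $v_c$ indexed by $[m]^k$ by
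\[ v_c(\br)=\perm A^c_{\br}/\sqrt{k!}\,. \]
Let $\varphi_c=(k!)^{-1/2}\sum e_{j_1}\otimes\dots\otimes e_{j_k}$, where the sum is over all orderings of $c$. Then $\|\varphi_c\|=1$ and $v_c=A^{\otimes k}\varphi_c$, so $\|v_c\|=1$.

Consider first the \emph{ideal} sampler, which uses $P_j=\perm A^{c\setminus j}_{\br}$. Its weights are proportional to $|v_c(\br,i)|^2$. The Laplace expansion and the orthonormality of the columns give
\begin{equation}\label{eq:marginal}
\sum_{i=1}^m|v_c(\br,i)|^2=\frac1k\sum_{j\in c}|v_{c\setminus j}(\br)|^2 .
\end{equation}
We claim that, conditional on $\{\alpha_1,\dots,\alpha_k\}=c$, the first $k$ outputs have distribution $|v_c|^2$. Under this conditioning $\alpha_k$ is uniform on $c$, and given $\alpha_k$ the earlier indices form a uniform ordering of $c\setminus\alpha_k$. By induction, the first $k-1$ outputs have the distribution on the right of \eqref{eq:marginal}. This is the marginal of $|v_c|^2$, and the next output is drawn from the corresponding conditional distribution. The claim follows, and at $k=n$ it shows that the ideal sampler has distribution $p$.

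If $E=0$, Algorithm B is the ideal sampler, and one further call to Algorithm A computes any given $p(\br)$.

In general, put $A_0=S+L=A-E$, so that $\|A_0\|\leqslant1+\kappa$. Let $M_d=[s^d](A_0+sE)^{\otimes(k-1)}$. The weights in Algorithm B are proportional to $|\tilde v_c(\br,i)|^2$, where
\[ \tilde v_c=\sum_{d\leqslant g}(M_d\otimes A)\varphi_c, \]
while the sum over all $d$ is $v_c$. The operator $M_d$ is a sum of at most $\binom nd$ tensor products, each with $d$ factors $E$ and all other factors $A_0$. For $d>g\geqslant8\kappa n$ this gives
\[ \|M_d\|\leqslant\binom nd\kappa^d(1+\kappa)^n\leqslant\Bigl(\frac{e\kappa n}{d}\Bigr)^de^{\kappa n}\leqslant e^{\kappa n-d}, \]
using $e^2<8$. Summing over $d>g$ we obtain $\|v_c-\tilde v_c\|\leqslant e^{-7\kappa n}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
\sum_{\br,i}\Bigl||v_c(\br,i)|^2-|\tilde v_c(\br,i)|^2\Bigr|\leqslant\|v_c-\tilde v_c\|\bigl(\|v_c\|+\|\tilde v_c\|\bigr)\leqslant3e^{-7\kappa n}.
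\end{equation}

If $w\neq0$ and $w'$ are non-negative vectors, the total variation distance between their normalisations is at most $\|w-w'\|_1/\|w\|_1$. This also holds, trivially, if $w'=0$ and its normalisation is chosen arbitrarily. Run the two samplers with the same permutation, and couple their draws optimally for as long as they agree. Given $c$, the ideal sampler reaches the prefix $\br$ with probability $\sum_i|v_c(\br,i)|^2$, which is exactly the denominator in this bound. So the probability that the first disagreement occurs at stage $k$ is at most the average over $c$ of the left side of \eqref{eq:l1}. The total variation error is at most $3ne^{-7\kappa n}\leqslant e^{-\kappa n}$ for large $n$.
\end{proof}

\paragraph{The entropy of the source:} It remains to show that the networks of Theorem~\ref{thm:main} are flexible. Put $\rho_i=\sum_j|a_{ij}|^2$ and define
\[ H(A)=\frac1n\sum_{i,j}|a_{ij}|^2\log\frac{\rho_i}{|a_{ij}|^2}, \]
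where terms with $a_{ij}=0$ are omitted. Suppose one photon is sent from a uniformly random source. Then $H(A)$ is the conditional entropy of the source given the mode in which the photon is found.

\begin{lemma}\label{lem:entropy}
If $H(A)\leqslant\delta^2\log n$, then $A$ is $\delta$-flexible, with a decomposition computable in polynomial time. For every network, $H(A)\leqslant\bar D$.
\end{lemma}
\begin{proof}
Let $S$ consist of the non-zero entries with $|a_{ij}|^2\geqslant\rho_in^{-\delta}$, and put $L=0$ and $E=A-S$. Each row of $S$ has at most $n^\delta$ non-zero entries. Each non-zero entry of $E$ has $\log(\rho_i/|a_{ij}|^2)>\delta\log n$, and every term of $H(A)$ is non-negative. Hence
\[ \|E\|_F^2\leqslant\frac{nH(A)}{\delta\log n}\leqslant\delta n. \]

For a non-negative vector $w$, put $f(w)=\sum_jw_j\log(\|w\|_1/w_j)$. Then $nH(A)$ is the sum of $f$ over the vectors of squared moduli of the rows. The entropy of a mixture of two distributions is at least the weighted average of their entropies, and exceeds it by at most one bit. Thus
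\[ f(w)+f(w')\leqslant f(w+w')\leqslant f(w)+f(w')+\|w\|_1+\|w'\|_1 . \]
Let $w$ and $w'$ correspond to the two rows entering beam splitter $b$. The beam splitter preserves $w+w'$, so it increases $nH$ by at most $\|w\|_1+\|w'\|_1=I_b$. A phase shift leaves $H$ unchanged. So does a loss, because $f(\lambda w)=\lambda f(w)$. Initially $H=0$, so at the end $nH(A)\leqslant\sum_bI_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta\leqslant\delta_0$ so that the exponential term in Theorem~\ref{thm:flex} is at most $2^{\varepsilon n}$, and put $\gamma=\delta^2$. Then $e^{-\kappa n}\leqslant2^{-\gamma n}$. The matrix $A$ can be computed from the network in polynomial time.

(a) Each layer at most doubles the largest number of non-zero entries in a row, and phase shifts and losses do not increase it. So every row of $A$ has at most $n^\gamma\leqslant n^\delta$ non-zero entries. Take $S=A$ and $L=E=0$.

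(b) Lemma~\ref{lem:entropy} gives $H(A)\leqslant\bar D\leqslant\delta^2\log n$, so $A$ is $\delta$-flexible. Since $I_b\leqslant2$, a network with at most $\frac\gamma2n\log n$ beam splitters has $\bar D\leqslant\gamma\log n$.

(c) Put $\lambda=1/(\gamma\log n)$. The rows appended immediately after beam splitter $b$ have total squared norm at least $\lambda I_b$. All rows together have squared norm $n$. So $\lambda\sum_bI_b\leqslant n$, that is $\bar D\leqslant\gamma\log n$, and (b) applies.

(d) We use the following consequence of the results of \citet{AW17} for the Walsh--Hadamard matrix and of \citet{DL20} for the discrete Fourier matrix. For every $\theta>0$ and all sufficiently large $m$, each of these $m\times m$ matrices is the sum of a complex matrix of rank at most $\theta m$ and a complex matrix with at most $m^\theta$ non-zero entries in each row. We may assume $C\geqslant2$. Take $\theta=\delta/C^2$, and let the advice be these decompositions.

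Phase shifts and permutations preserve both properties. In a product, the numbers of non-zero entries per row multiply and the ranks of the corrections add. So $A=S+L$, where $S$ has at most $m^{C\theta}\leqslant(Cn)^{\delta/2}\leqslant n^\delta$ non-zero entries per row and $\rank L\leqslant C\theta m\leqslant\delta n$. Theorem~\ref{thm:flex} applies with $E=0$.
\end{proof}

\paragraph{Remarks:} The proof of (b) uses only the bound $H(A)\leqslant\gamma\log n$. It therefore applies to any matrix with this property, however the matrix is implemented. In cases (a)--(c) the sources may be placed on any $n$ input modes, so the results also hold for scattershot Boson Sampling with $n$ heralded single photons.

Suppose that a family of matrices needs $2^{\Omega(n)}$ time for sampling within constant total variation error, even for algorithms with advice. By Theorem~\ref{thm:flex}, there is then a $\delta>0$ for which the matrices are not $\delta$-flexible. In particular, reducing their rank to $\delta n$ requires changing more than $n^\delta$ entries in some row. For $m=\bigo{n}$, exhibiting explicit matrices with this degree of rigidity is the long-standing problem raised by \citet{Val77}.

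\section*{Appendix}

\paragraph{Logarithmic depth:} Let $B=(b_{ij})$ be any non-zero $n\times n$ complex matrix. Put $\beta=\max|b_{ij}|$, $\ell=\lceil\log n\rceil$ and $K=2^\ell$, and pad $B$ with zeros to size $K\times K$. Take modes indexed by $(i,j)\in[K]^2$, each with one spare mode, and send photon $j$ into mode $(1,j)$.

With $\ell$ layers, apply the normalised Walsh--Hadamard transform to the index $i$. With one layer, couple each mode $(i,j)$ to its spare mode so that the amplitude remaining in $(i,j)$ is multiplied by $b_{ij}/\beta$. With $\ell$ further layers, apply the transform to the index $j$. The amplitude from source $j$ to mode $(i,1)$ is then $b_{ij}/(K\beta)$. So the probability of one photon in each of the modes $(1,1),\dots,(n,1)$ is
\[ |\perm B|^2/(K\beta)^{2n}. \]
The network has depth $2\lceil\log n\rceil+1$ and $\bigo{n^2}$ modes. Extending the computation of probabilities in case (a) to this depth would therefore give a subexponential algorithm for $|\perm B|$ for every $B$.

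\paragraph{Haar random matrices:} Let $A$ consist of the first $n$ columns of a Haar random unitary matrix. Each normalised row is then uniform on the unit sphere, so $\EX H(A)=\log n-\bigo{1}$, and the criterion of Lemma~\ref{lem:entropy} is far from being met. The matrices with orthonormal columns form a manifold of real dimension $2mn-n^2\geqslant mn$. The matrices $S+L$ allowed in \eqref{eq:flex} form a semialgebraic set of real dimension at most $2mn^\delta+2(m+n)\delta n$, which is less than $mn$ for $\delta\leqslant1/5$ and large $n$. So with probability $1$ there is no decomposition \eqref{eq:flex} with $E=0$. Whether such networks can be simulated in subexponential time by other means is the main question we leave open.

\end{document}
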